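# First-passage times of Brownian motion in confined geometries: distribution and moments with errors independent of the confining domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint distribution of the first-passage time and of the target reached, for a Brownian particle confined with small spherical targets that react perfectly or partially. The result involves only the Green function of the empty domain, and we prove error bounds that do not depend on the size or shape of this domain. They therefore cover planar and arbitrarily elongated domains, which the computation of Condamin, Bénichou and Moreau [Phys. Rev. E **75**, 021111] excludes. For one target in three dimensions, let $\varepsilon$ be the ratio of its radius to its distance from the wall. For a start beyond that distance, each moment is obtained with relative error $O(\varepsilon^4)$, and the distribution with error $O(\varepsilon^4\ln^2\varepsilon)$ in total variation. In two dimensions both errors are $o(\varepsilon^2)$. These powers are optimal for the formula, and each further multipole order gains a factor $O(\varepsilon^2)$.

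## I. INTRODUCTION

The kinetics of a diffusion-limited reaction is set by the first-passage time (FPT) of a reactant to its target. In confinement this time depends on the container. Containers such as dendrites, channels or connected chambers are far from spherical, so one needs to know whether a formula for the FPT remains accurate in them.

Condamin, Bénichou and Moreau [1] expressed the mean first-passage time (MFPT) and the splitting probabilities through the pseudo-Green function of the domain. In three dimensions they also estimated the higher moments, and inferred a distribution made of a Dirac mass and an exponential. Their continuous results are approximations, and their computation of the distribution does not apply to planar or elongated domains.

Much has been done since. Large-volume limit laws are known for scale-invariant media [2]. Formal expansions give low moments for several targets [3], the three-dimensional density to second order in the target radius [4], and the planar density to all logarithmic orders [5]. Multipole methods give semi-analytical solutions [6], and approximate MFPTs are available for elongated domains [7].

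The rigorous results known to us are of three kinds. The first concerns a fixed domain with shrinking targets [8]; this includes recent work on boundary windows [9], where the planar remainders are powers of $1/|\ln\varepsilon|$. The second concerns the heat equation around small cavities in free space [10]. The third bounds the distance to an exponential law by the ratio of the relaxation time to the MFPT [11], and this ratio need not be small in a long domain. None of them gives an algebraically small error uniformly over containers.

We prove such bounds here, for the whole distribution and for all its moments. The approximation scheme itself is not new. Its lowest order is the constant-flux, or Wilemski–Fixman, closure [12], which reduces to the system of Ref. [5] for small planar targets. Its higher orders are multipole truncations, as in Ref. [6]. Our contribution is the error analysis, which rests on a geometry-independent estimate for the time integral of the gradient of the propagator.

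Section II states the results and applies them to the two cases left open in Ref. [1]. Section III discusses their meaning and limits. The proofs are in Appendices A–D.

## II. BROWNIAN MOTION IN AN ARBITRARY DOMAIN

### A. The model and the approximation

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain of volume $V$, with a reflecting boundary. The diffusion coefficient is set to one. The domain contains $N$ spherical targets with centres $x_j$, radii $a_j$, surfaces $\Sigma_j$ and reactivities $\kappa_j\in(0,\infty]$. We write $\Omega^*$ for the domain without the targets.

Choose a length $b>\max_j a_j$ such that the open balls $B(x_j,b)$ are disjoint and lie in $\Omega$, and put $\varepsilon_j=a_j/b$. No other geometric information enters the error bounds.

A particle started at $x$ is absorbed at a time $T$ by a target $J$. The transform $u_i(x,s)=\mathbb E_x[e^{-sT};J=i]$ solves $(s-\Delta)u_i=0$ in $\Omega^*$, with the reflecting condition on $\partial\Omega$ and
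$$
\mathcal B_ju_i=\delta_{ij}\ \text{ on }\Sigma_j,\qquad \mathcal B_j=1-\kappa_j^{-1}\partial_r . \tag{1}
$$
Here $r$ is the distance to $x_j$.

Let $\Gamma_s(x,y)$ be the Green function of $s-\Delta$ in the empty reflecting domain. Write $\Gamma_s=g_s(|x-y|)+\Gamma_s^*$, where $g_s$ is the free Green function. Let $\phi_s(r)$ be the regular radial solution with $\phi_s(0)=1$. Thus
$$
g_s=\frac{\mathrm K_0(r\sqrt s)}{2\pi},\quad \phi_s=\mathrm I_0(r\sqrt s)\quad(d=2),\qquad
g_s=\frac{e^{-r\sqrt s}}{4\pi r},\quad \phi_s=\frac{\sinh r\sqrt s}{r\sqrt s}\quad(d=3).
$$

The *approximation of order $L$*, denoted $\tilde u_i$, is a linear combination of the multipoles $Y(\nabla_y)\Gamma_s(x,y)|_{y=x_j}$, where $Y$ runs over a basis of homogeneous harmonic polynomials of degree at most $L$. Its coefficients are fixed by imposing Eq. (1) on the spherical harmonics of degree at most $L$. This is a square linear system.

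For $L=0$ only the mean of Eq. (1) over each sphere is imposed. The mean value property then gives
$$
\tilde u_i(x,s)=\sum_j\Gamma_s(x,x_j)\,(M^{-1})_{ji}, \tag{2}
$$
$$
M_{jj}=(\mathcal B_jg_s)(a_j)+(\mathcal B_j\phi_s)(a_j)\,\Gamma^*_s(x_j,x_j),\qquad
M_{mj}=(\mathcal B_m\phi_s)(a_m)\,\Gamma_s(x_m,x_j)\quad(m\ne j).
$$

### B. Distribution of the first-passage time

Let $\omega_d$ be the area of the unit sphere. Let $g(r)$ be the free Green function of $-\Delta$, equal to $-(2\pi)^{-1}\ln r$ in 2D and to $1/(4\pi r)$ in 3D. Define
$$
\gamma_j(r)=g(a_j)-g(r)+\frac1{\kappa_j\omega_da_j^{d-1}},\qquad
k_j=\frac{b^{2-d}}{\gamma_j(b)},\qquad K=\sum_jk_j,\qquad \ell_j=\ln\Big(3+\frac1{k_j}\Big). \tag{3}
$$
The number $k_j$ is a dimensionless trapping rate. For a perfect target, $k_j\simeq4\pi\varepsilon_j$ in 3D and $k_j=2\pi/\ln(1/\varepsilon_j)$ in 2D.

Two factors account for a start close to a target. If $r=|x-x_j|<b$ for some $j$, set
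$$
\Lambda=(b/r)^{d-1+L},\qquad P_{\rm esc}=\gamma_j(r)/\gamma_j(b).
$$
The second is the probability of leaving $B(x_j,b)$ before absorption. For all other starting points set $\Lambda=P_{\rm esc}=1$.

**Theorem 1.** *There are positive constants $R,C,c_0$, depending only on $d$, with the following property. Suppose that*
$$
\sum_j\varepsilon_j^d\,\ell_j^2\le c_0, \tag{4}
$$
*let $L\ge0$, and put $\eta_j=(R\varepsilon_j)^{d+2L}$. Then the system defining $\tilde u_i$ has a unique solution for every $s>0$. For every $x\in\Omega^*$, the function $\tilde u_i(x,\cdot)$ is the Laplace transform of a finite signed measure $\tilde P_i(dt)$, and*
$$
\sum_i\int_0^\infty\big|\tilde P_i(dt)-\mathbb P_x(T\in dt,\,J=i)\big|\ \le\ C\Lambda K\sum_j\eta_j\ell_j^2 . \tag{5}
$$

The proof is in Appendix B. The bound covers all times at once and contains neither the volume nor a relaxation time. The constant $c_0$ is chosen so that $R\varepsilon_j\le1/4$. For a start outside the balls $B(x_j,b)$, the approximations therefore converge geometrically to the exact law as $L\to\infty$.

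### C. Higher-order moments and splitting probabilities

Equation (5) does not control moments, because a rare visit to a remote chamber can dominate them. They need a separate estimate. Let
$$
m_{i,n}=\mathbb E_x[T^n;J=i],\qquad \tilde m_{i,n}=(-\partial_s)^n\tilde u_i(x,s)\big|_{s=0}.
$$

**Theorem 2.** *Under condition (4), $\tilde u_i$ extends analytically to a neighbourhood of $s=0$. Put $\delta=CK\sum_j\eta_j$, with $C$ depending only on $d$. For every $x\in\Omega^*$, every target $i$ and every $n\ge0$,*
$$
\left|\frac{\tilde m_{i,n}}{m_{i,n}}-1\right|\le\delta\,e^{n\delta}\Big(n+\frac{\Lambda}{P_{\rm esc}}\Big). \tag{6}
$$

The proof is in Appendix C. The case $n=0$ gives each splitting probability with a small *relative* error, even for a target hidden behind an arbitrarily narrow neck. The ratios $m_{i,n}/m_{i,0}$ give the conditional MFPT and all conditional moments.

For one perfect target, $L=0$, a start outside $B(x_1,b)$ and $n\le1/\delta$, the bounds are as follows, up to absolute constants.

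| | distribution | $n$th moment (relative error) |
|---|---|---|
| $d=3$ | $\varepsilon^4\ln^2(1/\varepsilon)$ | $(n+1)\,\varepsilon^4$ |
| $d=2$ | $\varepsilon^2[\ln\ln(1/\varepsilon)]^2/\ln(1/\varepsilon)$ | $(n+1)\,\varepsilon^2/\ln(1/\varepsilon)$ |

**Proposition 3.** *Take one perfect target and $L=0$. In any rectangular box there are positions of the target and of the starting point for which, as $a\to0$, both the error in Eq. (5) and the relative error of the MFPT are at least a positive constant times $\varepsilon^dk$.*

This is proved in Appendix D. Thus Eq. (6) has the optimal order for the MFPT, and Eq. (5) is optimal up to the factor $\ell^2$.

### D. Case of one target

For a perfect target at $x_T$, Eq. (2) reads
$$
\tilde u(x,s)=\frac{\Gamma_s(x,x_T)}{g_s(a)+\phi_s(a)\,\Gamma_s^*(x_T,x_T)}. \tag{7}
$$

We now allow any reactivity. Let $H$ be the pseudo-Green function: $-\Delta H=\delta(x-y)-1/V$, with reflecting boundary and zero mean. Let $H^*=H-g$, and let $H_m$ be the kernel of the $m$th power of $H$. The spectral expansion gives
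$$
sV\Gamma_s=1-V\sum_{m\ge1}(-s)^mH_m .
$$
Denote by $h_m$ the mean of $\mathcal BH_m(\cdot|x_T)$ over the target surface. Comparing powers of $s$ in Eq. (2) gives a recursion for $t_n=\tilde m_n/n!$:
$$
t_0=1,\qquad t_n=V\Big[\sum_{m=1}^nh_mt_{n-m}-H_n(x|x_T)\Big]. \tag{8}
$$
With $V_a$ the volume of the target, the first two moments are
$$
\tilde m_1=V\big[g(a)+H^*(x_T|x_T)-H(x|x_T)\big]+\frac{a^2}{2d}+\frac{V-V_a}{\kappa\,\omega_da^{d-1}}, \tag{9}
$$
$$
\tilde m_2=2Vh_1\tilde m_1+2V\big[h_2-H_2(x|x_T)\big]. \tag{10}
$$

The first term of Eq. (9) is the MFPT of Ref. [1]. The higher moments of that paper follow from Eq. (8), for $\kappa=\infty$, by discarding $H_m$ and $h_m$ for $m\ge2$, as well as the term $a^2/(2dV)$ of $h_1$. In a fixed domain, the last term of Eq. (10) has relative order $\varepsilon^2$ in 3D and $1/\ln^2\varepsilon$ in 2D. Both are much larger than the errors in the table.

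### E. Applications: planar and elongated domains

In the unit disk, separation of variables gives
$$
\Gamma_s^*(x,y)=-\frac1{2\pi}\sum_{m\in\mathbb Z}\frac{\mathrm K_m'(\sqrt s)}{\mathrm I_m'(\sqrt s)}\,\mathrm I_m(|x|\sqrt s)\,\mathrm I_m(|y|\sqrt s)\cos m\vartheta,
$$
where $\vartheta$ is the angle between $x$ and $y$. For fixed distinct $x$ and $x_T$, Eq. (7) then gives the FPT law with error $o(\varepsilon^2)$. This includes the crossover between direct trajectories and those that have met the wall.

Next consider a three-dimensional tube of length $Z$ and fixed cross-section of area $\sigma$. Put a perfect target at mid-length and start the particle at a fixed distance from one end. Take $s=\theta^2/Z^2$. The constant transverse mode contributes terms of order $Z$. The other modes have a spectral gap, and contribute $O(1)$ once the free singularity is removed. Hence
$$
\Gamma_s(x,x_T)=\frac{Z}{2\sigma\theta\sinh(\theta/2)}+O(1),\qquad
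M=\frac1{4\pi a}+\frac{Z\coth(\theta/2)}{2\sigma\theta}+O(1).
$$
Because Eq. (5) is uniform in $Z$, we may let $a\to0$ and $Z\to\infty$ together. With $\beta=4\pi aZ/\sigma$ fixed,
$$
\mathbb E_x\,e^{-\theta^2T/Z^2}\longrightarrow\Big[\cosh\frac\theta2+\frac{2\theta}\beta\sinh\frac\theta2\Big]^{-1}. \tag{11}
$$
This law interpolates between an exponential at small $\beta$ and one-dimensional first passage at large $\beta$. The single formula (7) covers the whole range.

## III. DISCUSSION

The size of the error has a simple interpretation. Equation (2) neglects the dipole induced on each target, whose polarizability is of order $a^d$. This dipole is driven by the local concentration gradient. A gradient requires a current, and the current is limited by the total trapping rate $K$, however long or branched the domain is. The product of the two factors is $\varepsilon^dK$.

Theorem 1 also applies to subdiffusion obtained by a random time change. If the physical time is an independent subordinator with Laplace exponent $\psi(s)$, evaluated at the Brownian time, one replaces $s$ by $\psi(s)$ in $u_i$ and $\tilde u_i$. This applies the same Markov kernel to both measures, so it cannot increase the left side of Eq. (5).

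The results have limits. The targets are spherical, and small compared with their distances to the wall and to each other. We have not evaluated the constants numerically, and we do not know whether the factors $\ell_j^2$ are needed. The measures $\tilde P_i$ may have a negative part, whose mass is bounded by Eq. (5). Finally, $\Gamma_s$ must still be computed for the empty domain.

## CONCLUSION

The Green function of the empty container determines the FPT distribution, the splitting probabilities and all conditional moments, with an accuracy that depends only on local properties of the targets. Planar and elongated domains need no separate theory, and finite reaction rates are covered by the same bounds. Targets of general shape and targets touching the wall remain to be treated with this uniformity.

## APPENDIX A: PROPERTIES OF THE GREEN FUNCTION

### 1. Conventions

The positive constants $C,c$ depend only on $d$ and may change from line to line.

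Reflected Brownian motion in a bounded Lipschitz domain is a strong Markov process with a positive, continuous, symmetric transition density [13]. The absorbed process $X_t$ has a symmetric density $p_t(x,y)$, and $\sup_x\mathbb E_xT<\infty$. We write $G_s=\int_0^\infty e^{-st}p_t\,dt$ and $G=G_0$. We also use Khasminskii's lemma: if a lifetime $\tau$ has mean at most $\bar\tau$ from every starting point, then $\mathbb E\tau^n\le n!\,\bar\tau^n$.

**Units.** Put $\alpha=1/32$. Fix $R\ge8$ so large that the lowest Dirichlet eigenvalue $\lambda$ of the shell $\{1/2<r<R-1\}$ satisfies $\lambda\le\alpha/2$. Choose the unit of length so that $b=R$; then $\eta_j=a_j^{d+2L}$. For $c_0$ small, condition (4) gives $a_j\le1/4$ and makes $\sum_j\eta_j\ell_j^2$ as small as needed. Moreover $c/k_j\le\gamma_j(r)\le C/k_j$ for $1\le r\le R$.

Around $x_j$ define
$$
A_j=\{2\le r\le3\},\qquad S_j=\{r=4\},\qquad W_j=\{1\le r\le5\}.
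$$
Let $\chi_j$ be a fixed smooth radial cutoff, equal to 1 for $r\le2$ and to 0 for $r\ge3$. Write $[\Delta,\chi_j]f=2\nabla\chi_j\cdot\nabla f+f\Delta\chi_j$. If $(s-\Delta)f=0$ for $a_j<r<4$, then
$$
\chi_jf+G_s[\Delta,\chi_j]f \tag{A1}
$$
solves the same equation in $\Omega^*$. It has boundary data $\mathcal B_jf$ on $\Sigma_j$ and zero data on the other boundaries.

**Norms.** We identify a measure in time with its Laplace transform. For a kernel $\mathsf A(x;dy,dt)$, put
$$
\|\mathsf A(x)\|_\beta=\int e^{\beta t}|\mathsf A(x;dy,dt)|,\qquad \|\mathsf A\|_\beta=\sup_x\|\mathsf A(x)\|_\beta,\qquad \|\cdot\|=\|\cdot\|_0 .
$$
Products of transforms are convolutions in time, so these complete norms are submultiplicative. The same notation applies to functions $f(x,s)$. For the vector $u=(u_i)$ we also sum over $i$. We set $\operatorname{osc}_jf=\sup_{y,y'\in S_j}\|f(y)-f(y')\|$.

**Interior estimate.** Suppose $(s-\Delta)f=0$ in $B(z,\rho)$, with $\rho\le1$ and $0\le\beta\le1$. For any $f_0$ independent of position,
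$$
\|\nabla f(z)\|_\beta\le C\rho^{-d-1}\int_{B(z,\rho)}\|f(y)-f_0\|_\beta\,dy. \tag{A2}
$$
To prove this, multiply the free heat kernel by a smooth cutoff equal to one near the space-time origin and supported in $|y|<\rho$, $|t|<\rho^2$. Applying $\partial_t-\Delta$ to the product gives a Dirac mass minus a smooth function $\Phi$, with $|\nabla\Phi|\le C\rho^{-d-3}$. Then $f=\Phi*f$ near $z$. Differentiating and using $\int\nabla\Phi\,dy=0$ gives (A2).

### 2. A gradient estimate valid in every domain

**Lemma.** *Let $B(z,\rho)\subset\Omega^*$. Suppose the mean time spent in this ball before absorption is at most $\Theta\rho^2$ from every starting point. Then, for $x\notin B(z,\rho)$,*
$$
\int_0^\infty|\nabla_zp_t(x,z)|\,dt\le C\rho^{1-d}\ln(2+\Theta),\qquad |\nabla_zG(x,z)|\le C\rho^{1-d}. \tag{A3}
$$

Estimate (A2) alone would give a factor $\Theta$ in both bounds. The gain comes from reversibility.

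*Proof.* Rescale so that $\rho=1$. Let $B_0$ be the closed ball with centre $z$ and radius $\rho_0<1/2$. Let $\Pi$ denote averaging over $B_0$, and put $Q=1-\Pi$.

*Step 1: a renewal kernel.* Run an independent Poisson clock of rate one. Call a ring a *mark* if the particle is then alive and in $B_0$. Let $\tau$ be the time of the first mark, with $\tau=\infty$ if there is none. On $B_0$ define
$$
\mathsf P(x;dy,dt)=\mathbb P_x(X_\tau\in dy,\ \tau\in dt).
$$
Its density is the propagator with additional killing at rate one in $B_0$, so it is symmetric. Counting marks shows that $\mathsf W=\sum_{n\ge0}\mathsf P^n$ equals $1+G_s$ on $B_0$. In particular $\|\mathsf W\|\le1+\Theta$.

Couple two particles started in $B_0$ by mirror reflection [14], using the same clock. Their meeting time is of order $\rho_0^2$ in probability. We can therefore fix $\rho_0$, depending only on $d$, so that with probability at least $7/8$ they meet before the clock rings and before either leaves $B(z,1)$. Hence
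$$
\|Q\mathsf P\|\le\tfrac14. \tag{A4}
$$

*Step 2: an estimate at real $s$.* Put $U=\Pi\mathsf W1$, $\zeta=Q\mathsf W1$ and $\xi=(1-\mathsf P)1$. The identity $(1-\mathsf P)\mathsf W1=1$ reads $U\xi+(1-\mathsf P)\zeta=1$. Applying $Q$ and $\Pi$, and using the symmetry of $\mathsf P$, gives
$$
\zeta=Q\mathsf P\zeta-UQ\xi,\qquad U\,\Pi\xi=1-\Pi(\xi\zeta). \tag{A5}
$$
At fixed $s\ge0$ we have $\xi\ge0$ and $|Q\xi|=|Q\mathsf P1|\le1/4$. The first identity gives $\sup|\zeta|\le U/3$. The second then gives
$$
U(s)\,\Pi\xi(s)\le\tfrac32. \tag{A6}
$$

*Step 3: an estimate in time.* As a measure, $U$ is a unit mass at $t=0$ plus the density
$$
w(t)=|B_0|^{-1}\int_{B_0}\!\int_{B_0}p_t(x,y)\,dx\,dy .
$$
By the spectral theorem, $w$ is nonincreasing. Let $\Psi(t)=1+\int_0^tw$.

Start the particle uniformly in $B_0$. At $s=1/t$ we have $U\ge\Psi(t)/e$ and $\Pi\xi\ge(1-1/e)\,\mathbb P(\tau>t)$. So (A6) implies $\mathbb P(\tau>t)\le7/\Psi(t)$.

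Since $w$ is nonincreasing, shifting $U$ by a time $t$ changes it by at most $2\Psi(t)$ in total variation. This also holds for $t=\infty$, where the shifted measure is zero. Now $U\xi(y)$ is the expectation, for a start at $y$, of the difference between $U$ and its shift by $\tau$. Writing $|f|_1=\Pi\|f(\cdot)\|$, we obtain
$$
|U\xi|_1\le2\,\mathbb E\Psi(\tau)=2+2\int_0^\infty w(t)\,\mathbb P(\tau>t)\,dt\le2+14\ln(1+\Theta). \tag{A7}
$$

*Step 4: conclusion.* The kernel $\mathsf PQ$ is the transpose of $Q\mathsf P$, so it has norm at most $1/4$ for $|\cdot|_1$. Since $\zeta=Q\zeta$ and $Q$ has norm at most 2, Eq. (A5) gives $|\zeta|_1\le4|U\xi|_1$.

By symmetry, $\|\Pi\mathsf WQ\|=|\zeta|_1$. From $\mathsf W=1+\mathsf P\mathsf W$ we have
$$
\mathsf WQ=\Pi\mathsf WQ+Q+Q\mathsf P\,\mathsf WQ,
$$
and hence $\|\mathsf WQ\|\le\frac43(|\zeta|_1+2)$. It follows that, for $x\in B_0$,
$$
\int_{B_0}\big\|G_s(x,y)-\Pi G_s(x,\cdot)\big\|\,dy\le C\ln(2+\Theta).
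$$
The strong Markov property at the entrance to $B_0$ extends this to all $x$. Estimate (A2), applied in $B_0$, gives the first bound in (A3).

For the second bound, repeat Step 4 at $s=0$, with absolute values in place of total variations in time. Then $|U\xi|_1\le3/2$ by (A6), and no logarithm appears. ∎

### 3. Consequences

The mean time spent in $W_j$ is at most $C/k_j$. Indeed, begin a trial on entering $W_j$, and end it on absorption or on reaching $r=6$. A trial has mean duration at most $18/d$. It ends in absorption with probability at least $1-\gamma_j(5)/\gamma_j(6)\ge ck_j$.

For $2\le|z-x_j|\le4$, apply the Lemma with $\rho=\min(1,|x-z|)$. This gives
$$
\|\nabla_zG_s(x,z)\|\le C\ell_j\,\rho^{1-d}\ln(2/\rho),\qquad |\nabla_zG(x,z)|\le C\rho^{1-d}. \tag{A8}
$$
Both bounds are integrable over $z\in A_j$, uniformly in $x$.

If $f$ is supported in $A_j$ and has zero spatial integral, we may subtract from $p_t(x,\cdot)$ its mean over $A_j$ when computing $G_sf$. The $L^1$ Poincaré inequality on $A_j$ then gives
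$$
\|G_sf\|\le C\ell_j\|f\|,\qquad \sup|Gf|\le C\sup|f|. \tag{A9}
$$
The second bound is for functions of position only.

Finally, let $u_i^0$ be the transform of the time of absorption by target $i$, restricted to paths that have not reached $S_i$. For $1\le r\le4$,
$$
\|u_i^0(y)\|=1-\gamma_i(r)/\gamma_i(4)\le Ck_i .
$$
By (A1), $u_i=\chi_iu_i^0+G_s[\Delta,\chi_i]u_i^0$. By (A2), the source $[\Delta,\chi_i]u_i^0$ has norm at most $Ck_i$. It is supported at distance at least one from every $S_j$. Using (A8) and summing over $i$ yields
$$
\operatorname{osc}_ju\le CK\ell_j. \tag{A10}
$$

## APPENDIX B: COMPUTATION OF THE DISTRIBUTION

### 1. The neglected multipoles

Fix a target and omit its index. For a spherical harmonic of degree $\nu\ge1$, consider two solutions of the radial part of $(s-\Delta)f=0$:

- $Z_\nu^+$ is regular at the origin, with $Z_\nu^+(4)=1$;
- $Z_\nu^-$ satisfies $Z_\nu^-(4)=0$ and $\mathcal BZ_\nu^-(a)=1$.

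The function $(4/r)^\nu Z_\nu^+$ is the transform of the exit time from a ball of radius 4 in dimension $d+2\nu$. This time has mean at most 2, so $\|Z_\nu^+(r)\|_\alpha\le2(r/4)^\nu$. Multiply $Z^+_\nu$ by a spherical harmonic of degree $\nu$, and apply (A2) with $\rho=a$ at a point of $\Sigma$ where the harmonic has maximal modulus. This bounds the radial derivative and gives
$$
\|\mathcal BZ_\nu^+(a)\|_\alpha\le C\Big(1+\frac1{\kappa a}\Big)\Big(\frac a2\Big)^\nu. \tag{B1}
$$

Next put $p=\nu+d-2\ge1$, and write $Z_\nu^-=(1+p/\kappa a)^{-1}(a/r)^pf$. Then
$$
f''-\frac{2\nu+d-3}{r}f'=sf,\qquad f(4)=0,\qquad f(a)-\frac{f'(a)}{\kappa+p/a}=1 .
$$
So $f$ is the transform of the lifetime of a one-dimensional diffusion, on the event that it is absorbed at $a$. The drift is at most $-1/4$, and $4a-4/(\kappa+p/a)\ge0$. Therefore $4r$ is a supersolution for the mean lifetime, which is at most 16. Khasminskii's lemma gives
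$$
\|Z_\nu^-(r)\|_\alpha\le2\Big(1+\frac p{\kappa a}\Big)^{-1}\Big(\frac ar\Big)^{p}. \tag{B2}
$$

For a function $f$ on $S_j$ with components $f_\nu$ of degree $\nu$, and a unit vector $\mathbf n$, define
$$
E_jf(x_j+r\mathbf n)=\sum_{\nu>L}Z_\nu^-(r)\,\mathcal B_jZ_\nu^+(a_j)\,f_\nu(\mathbf n),\qquad F_j=[\Delta,\chi_j]E_j .
$$
By the addition theorem, the projection on degree $\nu$ has norm at most $C\nu^{d-2}$ on bounded functions. Since $\sum_\nu\nu^{d-2}2^{-\nu}$ converges, (B1), (B2) and (A2) give
$$
\|E_j(x)\|_\alpha\le C\eta_j\,r^{1-d-L},\qquad \|F_j\|_\alpha\le C\eta_j. \tag{B3}
$$
The constants do not depend on $L$ or $\kappa_j$. Both operators annihilate constants. Moreover $F_jf$ is supported in $A_j$ and has zero integral, because $\chi_j$ is radial.

### 2. An exact equation for the error

Suppose $\tilde u$ solves the system of order $L$. The singular part of $\tilde u$ at $x_j$ contains only degrees at most $L$, since $Y(\nabla)g_s=Y(x)(r^{-1}\partial_r)^\nu g_s$ for a homogeneous harmonic polynomial $Y$ of degree $\nu$. Its components of degree $\nu>L$ are therefore proportional to $Z_\nu^+$.

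It follows that $\tilde u-u$ and $E_j\tilde u$ have the same boundary data on $\Sigma_j$. By (A1),
$$
\tilde u-u=\sum_j\big(\chi_jE_j\tilde u+G_sF_j\tilde u\big).
$$
The function $v=\tilde u-\sum_j\chi_jE_j\tilde u$ equals $\tilde u$ on each $S_j$. With $F=\sum_jF_j$, we obtain
$$
v=u+G_sFv,\qquad \tilde u=v+\sum_j\chi_jE_jv. \tag{B4}
$$
By (A9), (B3) and condition (4),
$$
\|G_sF\|\le C\sum_j\eta_j\ell_j\le\tfrac12. \tag{B5}
$$

We can now prove solvability. A solution of the homogeneous linear system satisfies (B4) with $u=0$, so it vanishes in $\Omega^*$ by (B5). By analyticity it vanishes in $\Omega$ minus the centres. Its singular parts, and hence its coefficients, are then zero. The square system is therefore invertible for every $s>0$.

The series $v=\sum_n(G_sF)^nu$ converges in total variation, so $v$ and $\tilde u$ are transforms of finite signed measures. Since $F_j$ annihilates constants, (A9), (A10) and (B3) give
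$$
\|v-u\|\le2\|G_sFu\|\le C\sum_j\ell_j\eta_j\operatorname{osc}_ju\le CK\sum_j\eta_j\ell_j^2 .
$$
Together with (4) and (A10), this implies $\operatorname{osc}_jv\le CK\ell_j$. Hence $\|\chi_jE_jv(x)\|\le C\Lambda K\eta_j\ell_j$. Inserting both bounds in (B4) proves Theorem 1. ∎

## APPENDIX C: COMPUTATION OF THE MOMENTS

For each domain, Khasminskii's lemma gives a $\beta_0\in(0,\alpha]$ such that $u$ and $G_s$ have finite norms $\|\cdot\|_{\beta_0}$. By convexity of the exponential, for $0<\beta<\beta_0$,
$$
\|G_sF\|_\beta\le\|G_sF\|+(\beta/\beta_0)\|G_sF\|_{\beta_0}.
$$
This is less than one for small $\beta$. The series for $v$ then converges in the weighted norm, so $v$ and $\tilde u$ are analytic near $s=0$. The value of $\beta$ plays no further role.

Fix the target $i$. In this appendix, $u_n$, $v_n$ and $F_{j,n}$ denote the coefficients of $(-s)^n$ in $u_i$, $v_i$ and $F_j$. Then
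$$
u_n=m_{i,n}/n!>0,\qquad u_n=Gu_{n-1}\ \ (n\ge1),\qquad \|F_{j,n}\|\le C\eta_j\alpha^{-n}.
$$
Each $F_{j,n}$ annihilates constants, and its values have zero integral.

### 1. Local comparison of the exact moments

Let $\varphi>0$ be the normalized first Dirichlet eigenfunction of the shell $O_j=\{1/2<r<R-1\}$, and put $I_{j,n}=\int_{O_j}\varphi\,u_n$. We claim that, uniformly in $n$,
$$
I_{j,n-1}\le\lambda I_{j,n},\qquad cI_{j,n}\le u_n\le CI_{j,n}\ \text{ on }W_j. \tag{C1}
$$

With the convention $u_{-1}=0$, Green's formula gives
$$
\lambda I_{j,n}=I_{j,n-1}+\int_{\partial O_j}u_n|\nabla\varphi|,
$$
which proves the first inequality.

For $x\in W_j$, the Dirichlet Green function of $O_j$ is at least $c\varphi(y)$, and its Poisson kernel is at least $c|\nabla\varphi(y)|$. This follows from the Hopf lemma and Harnack's inequality in a fixed shell. Representing $u_n$ by these kernels gives $u_n(x)\ge c\lambda I_{j,n}$.

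For the upper bound, stop the particle on leaving $B(x,\rho)$, with $1/8\le\rho\le1/4$. The exit time $\tau$ is independent of the uniform exit point, and $\mathbb E\tau^m/m!\le1$. So $u_n(x)$ is at most the sum over $m\le n$ of the means of $u_{n-m}$ on this sphere. Averaging over $\rho$ gives
$$
u_n(x)\le C\sum_mI_{j,n-m}\le C\sum_m\lambda^mI_{j,n}\le CI_{j,n}.
$$
This proves (C1).

Now let $f$ be supported in $A_j$, with zero integral. By (A9) and the strong Markov property,
$$
|Gf(x)|\le C\sup|f|\;\mathbb P_x(\text{reach }A_j\text{ before }T).
$$
By (C1), $u_n(x)$ is at least $cI_{j,n}$ times the same probability. Hence, everywhere in $\Omega^*$,
$$
|Gf|\le C\sup|f|\;\frac{u_n}{I_{j,n}}. \tag{C2}
$$

### 2. Smallness of the gradients

We next show that
$$
\operatorname{osc}_ju_0\le CKI_{j,0},\qquad
\operatorname{osc}_jGf\le CKI_{j,n}\quad\text{whenever }|f|\le u_{n-1}. \tag{C3}
$$

Take $z\in S_j$ and $B=B(z,1/2)$. Consider the function $f_*$ equal to $\gamma_m(r)/\gamma_m(1)$ within distance one of each centre $x_m$, and to 1 elsewhere. Its energy is
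$$
\int_{\Omega^*}|\nabla f_*|^2+\sum_{\kappa_m<\infty}\kappa_m\int_{\Sigma_m}f_*^2=\sum_m\frac1{\gamma_m(1)}\le CK .
$$
By Dirichlet's principle, the capacity of $\bar B$ for the absorbed process is at most $CK$.

The equilibrium measure of $\bar B$ lies on $\partial B$ and has potential 1 at $z$. Thus $\max_{\partial B}G(\cdot,z)\ge c/K$. Harnack's inequality and the minimum principle give
$$
G(y,z)\ge c/K\qquad(y\in\bar B). \tag{C4}
$$
Together with (A8), this yields
$$
|\nabla_zG(y,z)|\le CK\,G(y,z) \tag{C5}
$$
for $y\in\partial B$. The strong Markov property at the entrance to $\bar B$ extends (C5) to all $y\notin B$.

Suppose $|f|\le u_{n-1}$. Using (C5) outside $B$ and (A8) inside, we get
$$
|\nabla Gf(z)|\le CKu_n(z)+C\sup_Bu_{n-1}.
$$
By (C1) and (C4), $\sup_Bu_{n-1}\le C\inf_Bu_{n-1}\le CKu_n(z)$. This proves the second part of (C3).

The splitting probability $u_0(z)$ is the flux of $G(\cdot,z)$ into target $i$. So the mean of $G(\cdot,z)$ over the sphere $|y-x_i|=1$ equals $\gamma_i(1)u_0(z)$. Averaging (C5) over this sphere proves the first part.

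### 3. The recurrence

Comparing coefficients in (B4) gives
$$
v_n-u_n=\sum_j\ \sum_{p+m+q=n}G^p\big(GF_{j,m}v_q\big). \tag{C6}
$$
Put $\eta=\sum_j\eta_j$ and
$$
o_n=\max_{q\le n}\ \max_j\ \frac{\operatorname{osc}_jv_q}{I_{j,q}} .
$$
Apply (C2) with index $q+m$. Since $I_{j,q}\le\lambda^mI_{j,q+m}$ and $\lambda/\alpha\le1/2$,
$$
|GF_{j,m}v_q|\le C\eta_j\,2^{-m}o_q\,u_{q+m}. \tag{C7}
$$
The kernel $G$ is positive and $G^pu_{q+m}=u_n$. Therefore
$$
|v_n-u_n|\le C\eta\,(n+1)\,o_n\,u_n. \tag{C8}
$$

To bound $o_n$, take oscillations in (C6). Use (C3) for $u_n$, use (C7) and (C3) for the terms with $p\ge1$, and use (C7) and (C1) for those with $p=0$. This gives
$$
o_n\le CK+CK\eta\sum_{q<n}o_q+C\eta\,o_n .
$$
By condition (4), the last term can be absorbed in the left side. Induction then gives $o_n\le CK(1+CK\eta)^n$.

It remains to bound the local term in (B4). By (B3) and (C1), the $n$th coefficient of $\chi_jE_jv$ at $x$ has modulus at most
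$$
C\eta_j\Lambda\,o_n\sum_m\alpha^{-m}I_{j,n-m}\le C\eta_j\Lambda\,o_nI_{j,n}.
$$
On the support of $\chi_j$, the particle reaches $S_j$ with probability at least $P_{\rm esc}$, so $u_n(x)\ge cP_{\rm esc}I_{j,n}$. Combining this with (C8), and using $\Lambda/P_{\rm esc}\ge1$, proves Theorem 2. ∎

## APPENDIX D: OPTIMALITY OF THE ERROR

Take one perfect target at the origin and $L=0$. Fix the domain, the starting point $x\ne0$ and $b<|x|$, and let $a\to0$.

Let $w$ be continuous boundary data with zero mean on $\Sigma$. The local solution $\sum_{\nu\ge1}Z_\nu^-w_\nu$ is $O(a^{d-1}\sup|w|)$ for $r\ge1$, by (B2). By (A1), (A2) and (A9), the solution in $\Omega^*$ with data $w$ has size
$$
O\big(a^{d-1}\ell\,\sup|w|\big) \tag{D1}
$$
at $x$, for each $s\ge0$.

**The distribution.** Fix $s>0$. Put $\mathbf e_s=\nabla_x\Gamma_s^*(0,0)$ and $\mathcal D(x)=\mathbf e_s\cdot\nabla_y\Gamma_s(x,0)$. At the point $a\mathbf n$ of $\Sigma$,
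$$
M(\tilde u-u)=a\,\mathbf e_s\cdot\mathbf n+O(a^2),\qquad
\mathcal D-\bar{\mathcal D}=|g_s'(a)|\,\mathbf e_s\cdot\mathbf n+O(a),
$$
where $\bar{\mathcal D}=O(1)$ is the mean of $\mathcal D$ over $\Sigma$. Both expressions have zero mean.

Set $\mu=a/|g_s'(a)|\sim\omega_da^d$. The solution $M(\tilde u-u)-\mu(\mathcal D-\bar{\mathcal D}u)$ has boundary data of zero mean and size $O(a^2)$. By (D1) it is $o(a^d)$ at $x$. Also $M\sim g(a)$, and $u(x,s)\to0$ because Brownian motion does not hit points. Hence
$$
\tilde u(x,s)-u(x,s)=\frac{\omega_da^d}{g(a)}\big[\mathbf e_s\cdot\nabla_y\Gamma_s(x,0)+o(1)\big]. \tag{D2}
$$
The modulus of this difference is a lower bound for the left side of Eq. (5).

**The mean.** Put $\mathbf e=\nabla_xH^*(0|0)$. The function $\tilde m_1-m_1$ is harmonic, with boundary data $-Va\,\mathbf e\cdot\mathbf n+O(a^2)$ of zero mean. The harmonic function $\mathbf e\cdot\nabla_yH(\cdot|0)$ has mean $|\mathbf e|^2$ on $\Sigma$. The same subtraction gives
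$$
\tilde m_1-m_1=V\omega_da^d\big[\,|\mathbf e|^2-\mathbf e\cdot\nabla_yH(x|0)+o(1)\big], \tag{D3}
$$
while $m_1\sim Vg(a)$.

In a box, the method of images shows that $\Gamma_s^*(z,z)$ and $H^*(z|z)$ diverge as $z$ approaches a face. These functions are analytic and nonconstant. Their gradients, $2\mathbf e_s$ and $2\mathbf e$, are therefore both nonzero for almost every target position.

For such a position, the leading terms in the brackets of (D2) and (D3) are analytic in $x$ and unbounded near the target. So they are nonzero for almost every $x$. Since $a^d/g(a)$ is of order $\varepsilon^dk$, Proposition 3 follows. ∎
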